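\documentclass[aps,prd,10pt,preprint,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\text{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Stable Euclidean AdS wormholes with and without symmetry in the Einstein-Skyrme theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Euclidean AdS wormholes challenge the factorization of holographic partition functions, provided that they are stable saddles. Canfora, Corral, and Diez found a wormhole with two spherical boundaries and unit baryonic charge in the four-dimensional Einstein-Skyrme theory, but did not study its fluctuations. In this work, we prove that it has neither negative nor zero modes, for all positive values of the couplings and under all coupled perturbations of the metric and Skyrme field. Once the conformal factor is treated as prescribed by Gibbons, Hawking, and Perry, the quadratic action is an explicit sum of squares. For the $SU(N)$ wormholes of charge $N(N^2-1)/6$, we find the exact condition under which stability holds for every value of the Skyrme coupling. It is met at large $N$, so stable wormholes of arbitrarily high charge exist. We then prove that each stable solution belongs to an infinite-dimensional family of stable wormholes, in which the metrics and sources on the two boundaries can be deformed independently and without any symmetry. The baryonic charge forbids disconnected fillings of all these boundary data.
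\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

A Euclidean geometry that joins two asymptotically AdS regions correlates two field theories that should be independent. Vacuum Einstein gravity has no such solution when the boundaries are positively curved~\cite{WY}, but suitable matter fields do support them~\cite{MM}. Whether one of these wormholes poses a puzzle for holography depends on three further properties. It should have no negative modes, it should not be overwhelmed by a disconnected saddle, and it should survive a small change of the boundary conditions.

The first property is usually the hardest to establish. Axion wormholes were argued to have many negative modes~\cite{HTV} before they were found to be stable at fixed charge~\cite{LSS,MMis}; the AdS$_3$ case was treated in Ref.~\cite{LS}. Marolf and Santos exhibited stable and dominant AdS wormholes in bottom-up models, using numerical methods in part of the fluctuation analysis~\cite{MS}. These analyses concern highly symmetric backgrounds.

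The Skyrme model offers a setting where all three properties can be decided analytically. The identity map of the three-sphere solves the Skyrme equations on a large class of geometries~\cite{ACZ}. Canfora, Corral, and Diez used it to build a Euclidean AdS wormhole with unit baryonic charge~\cite{CCD}. They computed its action for one value of the sigma-model coupling and compared it with that of two copies of empty AdS. The same matter ansatz has been extended to $SU(3)$~\cite{ACLOV} and to $SU(N)$~\cite{Vera,HMRV} for Lorentzian solutions, and related Euclidean wormholes sourced by merons appear in Ref.~\cite{DG}. The perturbations studied on these Skyrme backgrounds are homogeneous deformations of the cosmological solutions~\cite{CPTZ,HMRV}. To our knowledge, the fluctuations of the Euclidean wormhole have not been analyzed.

Its stability is not evident. On a rigid three-sphere of radius larger than $\sqrt{2\lambda}$, where $\lambda$ is the Skyrme coupling, the identity map lowers its energy by concentrating around a point~\cite{Manton}. The spheres that foliate the wormhole become arbitrarily large. Moreover, the Skyrme field acts as an elastic medium, so it mixes with both the scalar and vector perturbations of the metric.

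In this work, we obtain three results. First, the $SU(2)$ wormhole is stable for all positive couplings, in the sense defined in Sec.~\ref{sec:conf}. Second, its $SU(N)$ extension with $N\geq3$ is stable for every $\lambda>0$ if and only if the sigma-model coupling obeys the bound~\eqref{threshold}. Third, whenever one of these wormholes is stable, all sufficiently close boundary data are also filled by a stable wormhole. The last proof follows the method developed by Graham and Lee for Einstein metrics~\cite{GL,Lee}, which was applied to Einstein-Yang-Mills fields near flat connections in Ref.~\cite{Lima}. Here the matter backreacts at leading order, and the nondegeneracy that the method requires comes from the stability analysis.

The paper is arranged as follows. Section~\ref{sec:theory} sets the conventions. Section~\ref{sec:WH} describes the symmetric wormholes and their action. Their fluctuations are studied in Sec.~\ref{sec:modes}, and the wormholes without symmetry are constructed in Sec.~\ref{sec:def}. Section~\ref{sec:disc} collects the conclusions and the questions that remain open.

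\section{The Einstein-Skyrme theory\label{sec:theory}}

We set the AdS radius to one and take $U\in SU(N)$, with $B_\mu=U^{-1}\partial_\mu U$ and $F_{\mu\nu}=[B_\mu,B_\nu]$. In terms of $\kappa=(16\pi G)^{-1}$ and the matter couplings $K,\lambda>0$, we define
\begin{equation}
Q_N=\frac{N(N^2-1)}{6}\,,\qquad \alpha=\frac{KQ_N}{4\kappa}\,,\qquad \beta=\alpha\lambda\,,\qquad \varepsilon=1-\alpha\,,
\end{equation}
and we use the positive inner product $\langle A,A'\rangle=-\Tr(AA')/(2Q_N)$ on $\mathfrak{su}(N)$. The Euclidean action is
\begin{equation}\label{action}
I=\kappa\int\dd^4x\sqrt{g}\left[-R-6+2\alpha\left(|B|^2+\frac{\lambda}{8}|F|^2\right)\right]+I_{\rm GHY}+I_{\rm CT}\,,
\end{equation}
where $|B|^2=\langle B_\mu,B^\mu\rangle$ and $|F|^2=\langle F_{\mu\nu},F^{\mu\nu}\rangle$. The last two terms are the Gibbons-Hawking-York term and the counterterms. The overall sign makes the matter action positive, and is opposite to the one displayed in Ref.~\cite{CCD}. The field equations are
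\begin{subequations}\label{eom}
\begin{align}
\mathcal{E}_{\mu\nu}&:=R_{\mu\nu}+3g_{\mu\nu}-2\alpha\left(\langle B_\mu,B_\nu\rangle+\frac{\lambda}{4}\langle F_{\mu\rho},F_\nu{}^\rho\rangle-\frac{\lambda}{16}g_{\mu\nu}|F|^2\right)=0\,,\\
\mathcal{S}&:=-\nabla_\mu\left(B^\mu+\frac{\lambda}{4}[B_\nu,F^{\mu\nu}]\right)=0\,.
\end{align}
\end{subequations}
Diffeomorphism invariance implies the off-shell identity
\begin{equation}\label{bianchi}
\nabla^\mu\left(\mathcal{E}_{\mu\nu}-\tfrac12g_{\mu\nu}\tr\mathcal{E}\right)=2\alpha\langle\mathcal{S},B_\nu\rangle\,.
\end{equation}
We impose Dirichlet conditions, which fix the conformal metric and the value of $U$ on each boundary. The baryonic charge of a closed oriented hypersurface is $Q_B=-\frac{1}{24\pi^2}\int\Tr(B\wedge B\wedge B)$.

\section{Euclidean AdS wormholes with arbitrary couplings\label{sec:WH}}

Let $\gamma$ be the metric of the unit sphere $\mathbb{S}^3=SU(2)$, and let $\rho:SU(2)\to SU(N)$ be the irreducible representation. Following Refs.~\cite{ACZ,CCD,Vera}, we take
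\begin{equation}\label{ansatz}
\dd s^2=\dd t^2+a^2\gamma=a^2(\dd\eta^2+\gamma)\,,\qquad U=\rho(x)\,,\quad x\in\mathbb{S}^3\,.
\end{equation}
Dots and primes denote derivatives with respect to $t$ and $\eta$. In a left-invariant orthonormal frame $e_i$ of $\gamma$, the components $b_i=B(e_i)$ are constant, with $\langle b_i,b_j\rangle=\delta_{ij}$ and $[b_i,b_j]=2\epsilon_{ijk}b_k$. The Skyrme equation then holds because the $e_i$ have zero divergence, and $Q_B=Q_N$ for a suitable orientation. The Einstein equations become
\begin{equation}\label{fried}
a'^2=a^4+\varepsilon a^2-\beta\,,\qquad a''=2a^3+\varepsilon a\,,
\end{equation}
and they are solved by
\begin{equation}\label{sol}
a^2=\tfrac12\left(\Delta\cosh2t-\varepsilon\right)\,,\qquad \Delta=\sqrt{\varepsilon^2+4\beta}\,.
\end{equation}
This is a smooth wormhole with throat radius $a_0=\sqrt{(\Delta-\varepsilon)/2}$. It is the Euclidean counterpart of the isotropic cosmology of Ref.~\cite{HMRV}, and it reduces to the solution of Ref.~\cite{CCD} for $N=2$ and $\alpha=1$. We claim no novelty for it.

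Two inequalities will be needed. The first is $a''/a\geq\Delta>0$. The second follows from $R_{tt}=-3\ddot a/a$, $R_{ij}=2\gamma_{ij}-(a\ddot a+2\dot a^2)\gamma_{ij}$, and $\ddot a/a=1+\beta/a^4$. It reads
\begin{equation}\label{ricci}
R_{\mu\nu}-2\langle B_\mu,B_\nu\rangle\leq-g_{\mu\nu}\,.
\end{equation}

\subsection{Euclidean action and absence of disconnected saddles}

The counterterm density is $\kappa(4+\mathcal{R}-2\alpha|B|^2)$, where $\mathcal{R}$ and $|B|^2$ are built from the induced metric. Using Eq.~\eqref{fried}, the action of the two halves is the limit of $4\pi^2\kappa\,(4a^3+6\varepsilon a-12\int_0^\eta a'^2\dd\eta)$ as $a\to\infty$. The integral follows from $3a'^2=(aa')'+\varepsilon a^2-2\beta$ and $a=a_0/\operatorname{cn}(\sqrt\Delta\,\eta\,|\,m)$, which give
\begin{equation}
I=16\pi^2\kappa\sqrt{\Delta}\left[a_0^2\,\mathsf{K}(m)+\varepsilon\,\mathsf{E}(m)\right]\,,\qquad m=1-\frac{a_0^2}{\Delta}\,.
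\end{equation}
Here $\mathsf{K}$ and $\mathsf{E}$ are the complete elliptic integrals of parameter $m$. For $\alpha=1$ this has the form found in Ref.~\cite{CCD}, although we obtain the constant $\mathsf{K}(1/2)\approx1.854$ instead of $1.606$.

In Ref.~\cite{CCD}, this action was compared with that of two copies of AdS with $B=0$, and the wormhole was found to dominate below a critical $\lambda$. However, those configurations have different Dirichlet data. The usual flux argument shows that no disconnected competitor exists. Indeed, $\Tr(B\wedge B\wedge B)$ is closed, so Stokes' theorem gives $Q_B=0$ for any sphere that is the whole boundary of a compact oriented manifold on which $U$ is smooth. Therefore, for all couplings, every smooth oriented filling of our boundary data connects the two spheres, whether or not it solves the field equations.

\section{Absence of negative modes\label{sec:modes}}

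\subsection{Conformal factor and gauge fixing\label{sec:conf}}

We perturb a solution as $g\to g+h$ and $U\to Ue^{\xi}$, and write $\Phi=(h,\xi)$. The quadratic part of the action, $\kappa\HH[\Phi]$, is defined first for compactly supported $\Phi$. It extends continuously to the Sobolev space $H^1$ of the wormhole metric, which contains all perturbations that decay, together with their first derivatives, as a power faster than $a^{-3/2}$.

The Skyrme term is Weyl invariant, and the trace of Eq.~\eqref{eom} gives $R-2\alpha|B|^2=-12$. Hence, on any solution,
\begin{equation}\label{weyl}
\HH[(2wg,0)]=-6\int\dd^4x\sqrt g\left(|\nabla w|^2+4w^2\right)\,.
\end{equation}
By the Lax-Milgram theorem, $\HH[\Phi+(2wg,0)]$ has a unique maximum over $w\in H^1$. We denote the maximizing perturbation by $\Phi_*$ and set $\HH_*[\Phi]=\HH[\Phi_*]$. The map $\Phi\mapsto\Phi_*$ is linear and continuous, and $\Phi_*$ obeys the linearized trace equation.

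Gibbons, Hawking, and Perry prescribe an imaginary contour for the conformal factor, measured from this maximum~\cite{GHP}. This reverses the sign of Eq.~\eqref{weyl} and leaves $\HH_*$ as the action of the remaining modes. We call a solution \emph{stable} if $\HH_*\geq0$, with equality only when $\Phi_*$ is a diffeomorphism,
\begin{equation}
\Phi_*=\Phi_\zeta:=(\mathcal{L}_\zeta g,\,\zeta^\mu B_\mu)\,,\qquad\zeta\in H^2\,.
\end{equation}

A convenient gauge condition is $W[\Phi]=0$, where
\begin{equation}\label{gauge}
W_\mu[\Phi]=-\nabla^\nu h_{\mu\nu}+\tfrac12\nabla_\mu\tr h+2\langle\xi,B_\mu\rangle\,.
\end{equation}
On a diffeomorphism it gives
\begin{equation}
W_\mu[\Phi_\zeta]=(\PP\zeta)_\mu:=-\nabla^2\zeta_\mu-\left(R_{\mu\nu}-2\langle B_\mu,B_\nu\rangle\right)\zeta^\nu\,.
\end{equation}
By Eq.~\eqref{ricci}, $\PP\geq-\nabla^2+1$. Thus $\PP:H^2\to L^2$ is invertible, and this gauge can always be reached. The maximum principle applied to $|\zeta|^2$ also shows that $\PP\zeta=0$ has no nonzero solution that tends to zero at both ends.

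We now split $\xi$ into a part in $\rho(\mathfrak{su}(2))$ and an orthogonal part, which we call the flavor modes. For any metric and any $U$ in $\rho(SU(2))$, the fields $B$ and $F$ lie in the subalgebra, while their first variations along a flavor mode are orthogonal to it. Hence the flavor modes decouple from the rest in $\HH$. The remaining part of $\xi$ is a vector field $v$ on $\mathbb{S}^3$, through $\xi=v^ib_i$. The pair $(h,v)$ decomposes into scalar, vector, and tensor harmonics, which do not mix. By density, it suffices to prove $\HH_*\geq0$ for compactly supported perturbations in one harmonic at a time. Until Sec.~\ref{sec:zero}, spatial derivatives and norms refer to $\gamma$.

\subsection{Vector and tensor modes}

These modes do not couple to the conformal factor, so $\HH_*=\HH$. We remove $v$ by a spatial diffeomorphism and write
\begin{equation}
\dd s^2=a^2\left[\dd\eta^2+(e^H)_{ij}(\dd x^i+Z^i\dd\eta)(\dd x^j+Z^j\dd\eta)\right]\,,\qquad H_{ij}=2\nabla_{(i}E_{j)}+H^{TT}_{ij}\,,
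\end{equation}
with $E$ and $Z$ transverse and $H^{TT}$ transverse and traceless.

In the bracketed metric, the slices have a fixed volume form and zero mean curvature. The variable part of the gravitational Lagrangian is therefore $a^2$ times their squared extrinsic curvature minus their scalar curvature. At fixed volume, the total scalar curvature changes at second order by $-\frac14\int(|\nabla H^{TT}|^2+2|H^{TT}|^2)$~\cite{Besse}. The matter terms $a^2|B|^2$ and $a^4|F|^2/8$ are the first two elementary symmetric functions of the eigenvalues of $e^{-H}+Z\otimes Z$. To second order, they equal $3+\frac12|H|^2+|Z|^2$ and $3+\frac12|H|^2+2|Z|^2$. With $P=\alpha a^2+2\beta$, we obtain
\begin{align}\label{VT}
\HH=\int\dd\eta\int_{\mathbb{S}^3}\Big[&\frac{a^2}{4}\left|H'_{ij}-2\nabla_{(i}Z_{j)}\right|^2+\frac{a^2}{4}\left(|\nabla H^{TT}|^2+2|H^{TT}|^2\right)\notag\\
&+(\alpha a^2+\beta)|H|^2+2P|Z|^2\Big]\,.
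\end{align}
This is positive unless $H=Z=0$. The argument includes the case where $Z$ is a Killing vector of $\mathbb{S}^3$.

\subsection{Scalar modes}

Let $Y$ be a real harmonic with $\nabla^2Y=-kY$, $k=n(n+2)$, and $\int Y^2=1$. We use the longitudinal gauge familiar from cosmology,
\begin{equation}
\dd s^2=\Omega^2(\mathcal{N}^2\dd\eta^2+\gamma)\,,\qquad\Omega=a+uY\,,\qquad\mathcal{N}=1+XY\,,\qquad v=\chi\nabla Y\,,
\end{equation}
where $u$, $X$, and $\chi$ depend on $\eta$. The gauge parameters are local in the fields, so compact support is preserved. For $n=0$ there is no $\chi$. For $n=1$ the traceless part of $\nabla_i\nabla_jY$ vanishes, and the spare spatial diffeomorphism removes $\chi$. We therefore set $\chi=0$ for $n\leq1$.

Up to boundary terms, the action in this gauge is
\begin{equation}\label{exact}
\frac{I}{\kappa}=\int\dd\eta\int_{\mathbb{S}^3}\left[-\frac{6\Omega'^2}{\mathcal{N}}-6\mathcal{N}\left(|\nabla\Omega|^2+\Omega^2+\Omega^4\right)+2\Omega^2\nabla^2\mathcal{N}+2\alpha\mathcal{N}\left(\Omega^2\mathcal{I}_1+\lambda\mathcal{I}_2\right)\right]\,,
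\end{equation}
where $\mathcal{I}_1=\Omega^2|B|^2$ and $\mathcal{I}_2=\Omega^4|F|^2/8$ do not depend on $\Omega$.

To expand the matter terms, let $e^{\sigma_i}$ be the principal stretches of the map $x\mapsto\exp_xv$. At first order the $\sigma_i$ are the eigenvalues of $\chi\nabla_i\nabla_jY$, so $\delta\mathcal{I}_1=-2k\chi Y$ and $\delta\mathcal{I}_2=-4k\chi Y$. At second order, $\int(\sum\sigma_i)^2=k^2\chi^2$ and $\int\sum\sigma_i^2=k(k-2)\chi^2$. The map has degree one, so $\int e^{\sum\sigma_i}$ is constant and $\int\sum\sigma_i=-\frac12k^2\chi^2$. Adding the $\eta$ derivatives, the integrals of $\mathcal{I}_1-3$ and $\mathcal{I}_2-3$ over the sphere are $k\chi'^2+k(k-4)\chi^2$ and $2k\chi'^2+2k(k-2)\chi^2$, respectively.

It is useful to introduce
\begin{equation}
q=u'-a'X\,,\qquad c=3a''+ka\,,\qquad M=k+6a^2+\varepsilon\,,\qquad D=(k-3)a^2+3P\,.
\end{equation}
Both $c$ and $M$ are positive because $a''>0$, and $D>0$ for $n\geq1$. Equation~\eqref{fried} gives the identities
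\begin{equation}\label{ids}
D=ac-6a'^2\,,\qquad c'=(3M-2k)a'\,,\qquad P'=2\alpha aa'\,.
\end{equation}
The quadratic part of Eq.~\eqref{exact} is then
\begin{align}
\HH&=\int\dd\eta\left[-6q^2-4X(cu+kP\chi)-6Mu^2-8\alpha kau\chi+L_\chi\right]\,,\label{HS}\\
L_\chi&=2kP\chi'^2+2k\left[(k-2)P-2\alpha a^2\right]\chi^2\,.\notag
\end{align}
A Weyl rescaling shifts only $u$. Thus $\HH_*$ is the value of Eq.~\eqref{HS} when $u$ obeys its own equation,
\begin{equation}\label{trace}
cX=3q'-3Mu-2\alpha ka\chi\,.
\end{equation}
Outside the support of the original perturbation, $u=aw$ with $(-\nabla^2_g+4)(wY)=0$ and $w$ normalizable. Hence $u=\mathcal{O}(a^{-3})$ and $q=\mathcal{O}(a^{-2})$, and no boundary terms arise below.

We rewrite Eq.~\eqref{HS} in three steps. First, define
\begin{equation}
u_0=\frac{3a'q-kP\chi}{c}\,,
\end{equation}
so that $X(cu+kP\chi)=cX(u-u_0)+3q(u'-q)$. Using Eq.~\eqref{trace} for $cX$ and integrating $qu'$ by parts, we find
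\begin{equation}\label{step1}
\HH_*=\int\dd\eta\left[6M(u-u_0)^2+6q^2+12u_0q'-6Mu_0^2-8\alpha kau_0\chi+L_\chi\right]\,.
\end{equation}
Second, we insert $u_0$ in all terms but the first and remove $q'$ by parts. By Eq.~\eqref{ids}, those terms become
\begin{equation}\label{step2}
\frac{6kD}{c^2}q^2+\frac{12kP}{c^2}\,q\,(c\chi'+2ka'\chi)+L_\chi+\left(\frac{8\alpha k^2aP}{c}-\frac{6k^2MP^2}{c^2}\right)\chi^2\,.
\end{equation}
This expression vanishes for $n=0$. Third, for $n\geq1$ we complete the square in $q$ and integrate $\chi\chi'$ by parts. Since $Dq+P(c\chi'+2ka'\chi)=c\,(aq-2a'u_0+P\chi')$, the result is
\begin{equation}\label{master}
\HH_*=\int\dd\eta\left[6M(u-u_0)^2+\frac{6k}{D}\left(aq-2a'u_0+P\chi'\right)^2+2kPs\,\chi'^2+V\chi^2\right]\,,
\end{equation}
where $s=(k-3)a^2/D$ and
\begin{equation}
V=2k\left[(k-2)P-2\alpha a^2\right]+\frac{8\alpha k^2aP}{c}-\frac{6k^2MP^2}{c^2}-\frac{24k^3P^2a'^2}{c^2D}+12k^2\left(\frac{P^2a'}{cD}\right)'\,.
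\end{equation}

The function $c$ drops out of this potential. To see it, define
\begin{equation}
G=\frac{\dd(P^2/D)}{\dd(a^2)}=\frac{2\alpha P}{D}-\frac{(k-3\varepsilon)P^2}{D^2}\,.
\end{equation}
After substituting $6a'^2=ac-D$, the last four terms of $V$ add up to
\begin{equation}
4k^2a^2G+\frac{k^2P^2}{cD}\left[6(2a''-aM)+4(k-3\varepsilon)a\right]\,,
\end{equation}
and the square bracket equals $-2c$. Finally, using $P/D=(1-s)/3$, we arrive at
\begin{equation}\label{V}
V=\frac{2k}{3}\Big\{\alpha a^2\left[4(k-3)-ks\right]+2\beta\left[2(k-3)-ks+2ks^2\right]\Big\}\,.
\end{equation}

For $n\geq2$ we have $k\geq8$ and $0<s<1$. The two square brackets exceed $3k-12$ and $k-6$, respectively, so $V>0$ and every term in Eq.~\eqref{master} is nonnegative. For $n=1$ only the first two squares remain, and for $n=0$ only the first. We conclude that there are no scalar negative modes for any $\alpha,\lambda>0$.

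The first square in Eq.~\eqref{master} is the linearized Hamiltonian constraint and, once it holds, the second is the momentum constraint. The last two terms are the action of the single physical scalar. As a check, they reduce to $L_\chi$ when the backreaction is neglected, that is, when $s\to1$. For $n=1$, the fixed-background Lagrangian $L_\chi=6\alpha[(a^2+2\lambda)\chi'^2+(2\lambda-a^2)\chi^2]$ contains the unstable direction of Ref.~\cite{Manton}. With dynamical gravity, this sector has nonnegative action.

\subsection{Zero modes\label{sec:zero}}

Suppose that $\Phi=\Phi_*\in H^1$ has no flavor component and that $\HH[\Phi]=0$. By subtracting a diffeomorphism we may assume $W[\Phi]=0$, and we must show that $\Phi=0$. Each harmonic component has the same properties, so we consider only one.

Every quantity that is squared in Eqs.~\eqref{VT} and~\eqref{master} is a linear differential expression in $\Phi_*$, multiplied by a positive weight. Approximating $\Phi$ by compactly supported perturbations shows that all of them vanish as distributions. In the vector and tensor sectors this gives $H=Z=0$. For scalars with $n\geq1$ it gives $\chi=0$, then $q=0$ and $u=0$, and finally $X=0$ by Eq.~\eqref{trace}. For $n=0$ it gives $a''u=a'q$. Setting $T=q/a''$, we have $u=a'T$, and Eq.~\eqref{trace} yields $X=T'$. This is the reparametrization $\eta\to\eta+T$.

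Thus $\Phi=\Phi_\zeta$ for some vector field $\zeta$, whose falloff we now determine. A single harmonic in $H^1$ is $\mathcal{O}(a^{-3/2})$ pointwise, by the one-dimensional Sobolev inequality. The relations
\begin{equation}
\xi=\zeta^ib_i\,,\qquad a^{-2}\gamma^{ij}h_{ij}=6\,\frac{\dot a}{a}\,\zeta^t+2\nabla_i\zeta^i
\end{equation}
show that $\zeta^i$ and $\zeta^t$ are $\mathcal{O}(a^{-3/2})$ as well. Hence $|\zeta|_g\to0$ at both ends. Since $\PP\zeta=W[\Phi]=0$, we obtain $\zeta=0$.

There are no flavor modes for $N=2$. Therefore, \emph{the $SU(2)$ wormhole is stable for all $K>0$ and $\lambda>0$.} This includes the solution of Ref.~\cite{CCD}.

\subsection{Flavor modes and arbitrarily large baryonic charge}

For $N\geq3$, the complement of $\rho(\mathfrak{su}(2))$ splits into multiplets of spin $J=2,\dots,N-1$. We write $e_i=-2iL_i$ and $\operatorname{ad}b_i=-2iS_i$, where $\mathbf L$ and $\mathbf S$ are commuting angular momenta. Consider a normalized mode with radial profile $f(\eta)$, on which $L^2=l(l+1)$, $S^2=J(J+1)$, and $\mathbf L\cdot\mathbf S=z$. Here $2l$ is a nonnegative integer and
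\begin{equation}\label{zrange}
-\min(l,J)\left[\max(l,J)+1\right]\leq z\leq lJ\,.
\end{equation}

The current expands as $B+\mathcal{D}\xi+\frac12[\mathcal{D}\xi,\xi]$, with $\mathcal{D}_i=-2i(L_i+S_i)$. After integration over the sphere, its second-order part contributes $-4(S^2+z)f^2$ to $\sum_i|B_i|^2$. The whole quadratic term of this sum is then $4(L^2+z)f^2$.

For the Skyrme term, $\delta F_{ij}=-4\epsilon_{ijk}(\mathbf S\times\mathbf L+i\mathbf S)_k\,\xi$. The angular momentum algebra gives $\sum_{i<j}\int|\delta F_{ij}|^2=16(L^2S^2-z^2+z+S^2)f^2$. Since $F=-\dd B$ and the background current is an eigenform of the curl with eigenvalue $-2$, the second-order part of $B$ adds $-16(S^2+z)f^2$. Including $F_{\eta i}=[\xi',b_i]$, we find
\begin{equation}\label{flavor}
\HH=2\alpha\int\dd\eta\left\{(a^2+\lambda S^2)f'^2+4\left[(L^2+z)a^2+\lambda(L^2S^2-z^2)\right]f^2\right\}\,.
\end{equation}

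Equation~\eqref{zrange} implies $L^2S^2\geq z^2$, so a negative potential requires $L^2+z<0$. This forces $l<J$ and $-l(J+1)\leq z<0$. In that range the potential increases with $z$, so it is at least $4l(J-l)[\lambda(J+1)-a^2]$. Moreover, $0\leq4l(J-l)\leq J^2$, with equality on the right at $l=J/2$. The action of any such mode is thus bounded below by $2\alpha$ times a convex combination of the kinetic term and
\begin{equation}\label{QJ}
\QQ_J[f]=\int\dd\eta\left\{\left[a^2+\lambda J(J+1)\right]f'^2+J^2\left[\lambda(J+1)-a^2\right]f^2\right\}\,.
\end{equation}
The mode with $l=J/2$ and the lowest $z$ has action $2\alpha\QQ_J$. Hence the wormhole is stable if and only if $\QQ_J$ is positive definite for $J=2,\dots,N-1$.

To decide when this happens, we expand $\int a^{2-2p}[(a^pf)']^2\dd\eta\geq0$ and use Eq.~\eqref{fried}. For any real $p$, this gives the Hardy inequality
\begin{equation}\label{hardy}
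\int a^2f'^2\,\dd\eta\geq\int\left[p(3-p)a^4+p(2-p)\varepsilon a^2+p(p-1)\beta\right]f^2\,\dd\eta\,.
\end{equation}
The choice $p=3$ shows that $\QQ_J>0$ whenever $J^2\leq3(\alpha-1)$. The choice $p=2$ bounds $\QQ_J$ below by $\int[2a^4-J^2a^2+J^2(J+1)\lambda+2\beta]f^2\dd\eta$, which is positive whenever $\lambda\geq J^2/[8(J+1)]$.

The first condition is sharp. Suppose that $J\geq2$ and $J^2>3(\alpha-1)$, and let $\lambda\to0$ with a fixed, compactly supported $f(t)$. There are three cases.
\begin{itemize}
\item If $\alpha>1$, then $a\to\sqrt{\alpha-1}\cosh t$, and $\QQ_J$ tends to a positive multiple of $\int[(\alpha-1)\cosh^3t\,\dot f^2-J^2\cosh t\,f^2]\dd t$. For $f=\cosh^{-3}t$ this equals $[3(\alpha-1)-J^2]\int\cosh^{-5}t\,\dd t<0$, and a truncation of $f$ keeps the sign.
\item If $\alpha=1$, then $a=\lambda^{1/4}\sqrt{\cosh2t}$, and $\lambda^{-1/4}\QQ_J\to-J^2\int\sqrt{\cosh 2t}\,f^2\dd t<0$.
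\item If $\alpha<1$, we support $f$ in $t>0$, where $a\to\sqrt\varepsilon\sinh t$. The limit is a positive multiple of $\int[\varepsilon\sinh^3t\,\dot f^2-J^2\sinh t\,f^2]\dd t$. The infimum of $\int t^3\dot f^2\dd t/\int tf^2\dd t$ over functions supported in $(0,\delta)$ is one for every $\delta>0$. Since $J^2>\varepsilon$, the limit can be made negative.
\end{itemize}
In each case, a negative mode exists for small enough $\lambda$.

Taking $J=N-1$, we conclude that \emph{for $N\geq3$ the wormhole is stable for every $\lambda>0$ if and only if}
\begin{equation}\label{threshold}
\frac{K}{\kappa}\geq\frac{8\,(N^2-2N+4)}{N(N^2-1)}\,.
\end{equation}
Below this bound, it is unstable at small $\lambda$ and stable for $\lambda\geq(N-1)^2/(8N)$. The right-hand side of Eq.~\eqref{threshold} is smaller than $8/N$. Thus, for any fixed couplings, all wormholes with $N\geq8\kappa/K$ are stable, and their baryonic charges are unbounded.

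\section{Stable wormholes without symmetry\label{sec:def}}

In this section, we start from any stable wormhole of the form~\eqref{ansatz} and deform its boundary data. We prescribe smooth metrics $\gamma_\pm$ and smooth maps $U_\pm=\rho\,e^{\xi_\pm}$ on the two spheres. The only restriction is that $\mathfrak b=(\gamma_\pm-\gamma,\xi_\pm)$ be small in $C^3(\mathbb{S}^3)$.

\subsection{Existence}

Let $\theta_\pm(t)$ be cutoff functions with disjoint supports, equal to one near $t=\pm\infty$. We define the reference fields
\begin{equation}
\bar g=\dd t^2+a^2\Big[\gamma+\sum_\pm\theta_\pm(\gamma_\pm-\gamma)\Big]\,,\qquad\bar U=\rho\,\exp\Big(\sum_\pm\theta_\pm\xi_\pm\Big)\,,
\end{equation}
and look for a solution $g=\bar g+h$, $U=\bar Ue^\xi$. With $W$ given by Eq.~\eqref{gauge} on the reference fields, we consider the gauge-fixed system
\begin{equation}\label{F}
\mathcal{F}(\mathfrak b,\Phi):=\Big(\mathcal{E}_{\mu\nu}+\nabla_{(\mu}W_{\nu)}\,,\;\mathcal{S}+\frac{1}{2\alpha}B_\mu W^\mu\Big)=0\,.
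\end{equation}
Inserting it into Eq.~\eqref{bianchi} gives $\PP W=0$, with $\PP$ evaluated on $(g,U)$.

Let $\mathcal{X}^j=a^{-2}C^{j,1/2}$, where the H\"older norms are those of the symmetric wormhole. Since the volume element grows as $a^3\dd t$, we have $\mathcal{X}^j\subset H^j$. Near each end, $\bar g$ is a warped product and $\bar U$ is independent of $t$. Together with $\ddot a/a=1+\mathcal{O}(a^{-4})$ and $\dot a^2/a^2=1+\mathcal{O}(a^{-2})$, this gives $\mathcal{F}(\mathfrak b,0)\in\mathcal{X}^0$. The map $\mathcal{F}$ depends smoothly on the fields and their first two derivatives, which are uniformly bounded. It is therefore smooth from a neighborhood of the origin of $C^3\times\mathcal{X}^2$ to $\mathcal{X}^0$, and $\mathcal{F}(0,0)=0$.

The gauge term cancels the non-elliptic part of the linearized Ricci tensor. The derivative of $\mathcal{F}$ with respect to $\Phi$ at the origin is then
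\begin{equation}
\mathbb{L}=\mathbb{L}_0+\mathbb{L}_1\,,\qquad\mathbb{L}_0=\operatorname{diag}\left(\tfrac12(\Delta_L+6),\,-\nabla^2\right)\,,
\end{equation}
where $\Delta_L$ is the Lichnerowicz operator. Each term of $\mathbb{L}_1$ contains $B$ or its derivative, so its coefficients are $\mathcal{O}(a^{-1})$. The only second derivatives in $\mathbb{L}_1$ come from $|\delta F|^2$. They lie in the $\xi\xi$ block and have a nonnegative symbol, so $\mathbb{L}_\tau=\mathbb{L}_0+\tau\mathbb{L}_1$ is elliptic for $0\leq\tau\leq1$.

We use the following result of Lee (Theorem C and Propositions D and E of Ref.~\cite{Lee}). On a connected asymptotically hyperbolic four-manifold with smooth compactification and defining function $\varrho$, the operators $\Delta_L+6$ on symmetric tensors and $-\nabla^2$ on functions are Fredholm of index zero from $\varrho^\delta C^{2,1/2}$ to $\varrho^\delta C^{0,1/2}$, for $0<\delta<3$. This applies to the wormhole with $\varrho=1/a$ and $\delta=2$.

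It follows that, for a large enough compact set $\mathcal{C}$, the estimate
\begin{equation}\label{est}
\|\Phi\|_{\mathcal{X}^2}\leq C\left(\|\mathbb{L}_\tau\Phi\|_{\mathcal{X}^0}+\|\Phi\|_{C^0(\mathcal{C})}\right)
\end{equation}
holds at $\tau=0$. It extends to all $\tau\in[0,1]$ after enlarging $\mathcal{C}$. Indeed, far from the throat $\mathbb{L}_1\Phi$ is small enough to be absorbed in the left-hand side, and in the remaining compact region it is controlled by the interior Schauder estimate for $\mathbb{L}_\tau$. Thus every $\mathbb{L}_\tau$ has closed range and finite-dimensional kernel. The index is constant along such a path, so $\mathbb{L}$ is Fredholm of index zero.

If $\mathbb{L}\Phi=0$, then $\Phi$ is smooth and the linearized identity~\eqref{bianchi} gives $\PP W=0$. As $W$ decays, $W=0$. Hence $\Phi\in H^1$ solves the linearized field equations, so $\Phi=\Phi_*$ and $\HH[\Phi]=0$. Stability gives $\Phi=\Phi_\zeta$ with $\PP\zeta=0$, and therefore $\Phi=0$. Thus $\mathbb{L}$ is an isomorphism.

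The implicit function theorem now provides a unique small solution $\Phi\in\mathcal{X}^2$ of Eq.~\eqref{F} for every small $\mathfrak b$. It is smooth by elliptic regularity. The fields are uniformly $C^2$-close to the symmetric ones, so Eq.~\eqref{ricci} still holds with $-g_{\mu\nu}/2$ on the right. The equation $\PP W=0$ then forces $W=0$, and $(g,U)$ solves the Einstein-Skyrme equations. At the two ends, $a^{-2}g=\dd\eta^2+\gamma_\pm+\mathcal{O}(a^{-2})$ and $U=U_\pm+\mathcal{O}(a^{-2})$, as required.

\subsection{Stability}

To carry stability over to the new solutions, we need a uniform lower bound on the symmetric wormhole. Take $\Phi=\Phi_*$ and write $h=\mathring h+2wg$, with $\mathring h$ traceless. Since $\Phi$ is $\HH$-orthogonal to Weyl rescalings, Eq.~\eqref{weyl} gives
\begin{equation}
\HH[\Phi]=\HH[(\mathring h,\xi)]+6\int\left(|\nabla w|^2+4w^2\right)\,,
\end{equation}
where all norms and integrals now refer to $g$. The curvature approaches that of hyperbolic space, and $B=\mathcal{O}(a^{-1})$. Using the standard quadratic Einstein action, and discarding the nonnegative term $|\delta F|^2$, we have
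\begin{equation}
\HH[(\mathring h,\xi)]\geq\int\left(\tfrac14|\nabla\mathring h|^2-\tfrac12|\mathring h|^2-\tfrac12|\dv\mathring h|^2+2\alpha|\nabla\xi|^2\right)-C\int a^{-1}|\Phi|\left(|\Phi|+|\nabla\Phi|\right)\,.
\end{equation}
Here the second-order part of $F=-\dd B$ has been integrated by parts and included in the last term.

Equation~\eqref{gauge} gives $\dv\mathring h=2\nabla w-W+2\langle\xi,B\rangle$. Hence $\frac12|\dv\mathring h|^2\leq4|\nabla w|^2+|W|^2$, up to terms of the same form as that remainder. Furthermore, Eq.~\eqref{hardy} with $p=3/2$ and Kato's inequality give $\int|\nabla\Psi|^2\geq\int(\frac94-Ca^{-2})|\Psi|^2$ for any tensor $\Psi$. Since $\frac{9}{16}>\frac12$ and $6>4$, there is a constant $c_1>0$ such that
\begin{equation}\label{garding}
\HH[\Phi]+\int|W|^2\geq c_1\|\Phi\|^2_{H^1}-C\int a^{-1}|\Phi|^2\,.
\end{equation}

By stability, the left-hand side is positive for $\Phi\neq0$. Suppose that it tended to zero along a sequence of unit norm. A subsequence would converge weakly, and its limit would vanish by lower semicontinuity. The last integral in Eq.~\eqref{garding} would then tend to zero by Rellich's theorem and the decay of $a^{-1}$, which contradicts the inequality. Thus, for some $c_2>0$,
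\begin{equation}\label{coercive}
\HH[\Phi]+\int|W|^2\geq c_2\|\Phi\|^2_{H^1}\qquad\text{whenever }\Phi=\Phi_*\,.
\end{equation}

For the deformed solution, the coefficients of $\HH$ and $W$ are uniformly close to those of the symmetric one. The same holds in operator norm for the projection $\Phi\mapsto\Phi_*$, which is obtained by inverting $-\nabla^2+4$. Equation~\eqref{coercive} therefore persists for small $\mathfrak b$, with $c_2/2$ in place of $c_2$. The operator $\PP$ remains invertible, so any $\Phi_*$ can be brought to $W=0$ by a diffeomorphism without changing $\HH$. Its action is then positive unless it was pure gauge.

We conclude that \emph{all smooth boundary data sufficiently $C^3$-close to those of a stable symmetric wormhole are filled by a stable wormhole.} For $SU(2)$ this holds at all positive couplings, with a neighborhood that depends on them. The two boundaries retain positive curvature, but they need not be equal, conformally flat, or invariant under any symmetry. Their baryonic charge is unchanged, so they admit no smooth oriented disconnected filling.

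\section{Discussion\label{sec:disc}}

We have shown that the wormhole of Canfora, Corral, and Diez is a nondegenerate minimum of the quadratic action, modulo diffeomorphisms and after the conformal rotation, and that the same is true for all positive couplings. The proof is analytic and covers every harmonic. Gravity is essential to it, because the mode that destabilizes a Skyrmion on a large rigid sphere ceases to be physical once the metric fluctuates. With more flavors, a genuine instability appears in the directions that do not couple to gravity, and Eq.~\eqref{threshold} states exactly when it is absent for all $\lambda$. Finally, the exact solutions are particular points in an open set of boundary conditions that have stable connected saddles and no disconnected ones.

These results have definite limits. We have not shown that the wormholes minimize the action among all connected saddles. Our notion of stability uses the contour of Ref.~\cite{GHP}; other choices have been studied~\cite{LMS}, and whether a given saddle contributes to a Lorentzian path integral is a separate question~\cite{HKMW}. The exclusion of disconnected fillings relies on the smoothness of $U$, and it can fail in a completion of the theory where the winding can unwind. Below the bound~\eqref{threshold}, the critical values of $\lambda$ are characterized by Eq.~\eqref{QJ} but not found in closed form.

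The absence of zero modes makes the one-loop determinant a natural next step. It would also be interesting to follow the branches of solutions that may emerge where a flavor mode changes sign, and to determine how far the boundary data can be deformed before the wormhole becomes unstable.

\end{document}
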